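\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newcommand{\piu}{\pi_{\mathrm u}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Stability for the uniform tetrahedron problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s and S\'os asked how dense a tetrahedron-free $3$-graph can be if it has to be dense on every vertex set of linear size. In 1986 R\"odl gave a construction of density $1/2$, and two computer-assisted proofs recently showed that this value is optimal.

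We determine the structure of all nearly extremal $3$-graphs. Every tetrahedron-free $3$-graph on $n$ vertices with uniform density $1/2-o(1)$ differs in $o(n^3)$ triples from R\"odl's construction, for some linear order of the vertices and some quasirandom colouring of the pairs. The main tool is a spectral inequality for pairs of digraphs. It also gives a short, computer-free solution of the problem of Erd\H{o}s and S\'os, as asked for by Buci\'c.
\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's theorem~\cite{T} gives the largest number of edges in a $K_r$-free graph and names the only graph that attains it. By the stability theorem of Erd\H{o}s and Simonovits~\cite{Si}, every $K_r$-free graph with almost that many edges is close to this graph. For hypergraphs, even the first step is open in the smallest case. The Tur\'an density of the \emph{tetrahedron} $K_4^{(3)}$ is conjectured to be $5/9$. If this is true, then stability fails, because Kostochka~\cite{Ko} found many essentially different constructions of that density.

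Erd\H{o}s and S\'os~\cite{ES} proposed to restrict the problem to hypergraphs without large sparse vertex sets. A $3$-graph $H=(V,E)$ is \emph{uniformly $(d,\eta)$-dense} if every $U\subseteq V$ spans at least $d\binom{|U|}{3}-\eta|V|^3$ edges. The \emph{uniform Tur\'an density} $\piu(F)$ of a $3$-graph $F$ is the supremum of all $d$ such that, for every $\eta>0$, there are arbitrarily large $F$-free uniformly $(d,\eta)$-dense $3$-graphs. Reiher's survey~\cite{R} gives an overview of the area.

The two original questions concern $K_4^{(3)}$ and the broken tetrahedron $K_4^{(3)-}$. Glebov, Kr\'al', and Volec~\cite{GKV} and Reiher, R\"odl, and Schacht~\cite{RRS18} proved that $\piu(K_4^{(3)-})=1/4$. The latter authors also treated the tetrahedron under a stronger density assumption~\cite{RRS16}. Chen and Sch\"ulke~\cite{CS} formulated two problems lying between $K_4^{(3)-}$ and $K_4^{(3)}$ and solved the first one. Lamaison~\cite{L} then reduced the computation of $\piu$ to a question about palettes. Building on this, Kielak, Kr\'al', Lamaison, Liu, Shu, and Wu~\cite{KKL} and, independently, Buci\'c~\cite{B} proved that $\piu(K_4^{(3)})=1/2$. To our knowledge, the structure of the extremal hypergraphs has remained undetermined.

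The lower bound comes from a construction of R\"odl~\cite{Ro}. Given a linear order $<$ on $V$ and a colouring $\chi\colon V^{(2)}\to\{0,1\}$, let $R(<,\chi)$ be the $3$-graph whose edges are the triples $u<v<w$ with $\chi(uv)\ne\chi(uw)$. It has no tetrahedron, since the three pairs at the first of four vertices cannot have three different colours. Call $\chi$ \emph{$\varepsilon$-quasirandom} if, inside every $U\subseteq V$, the numbers of pairs of the two colours differ by at most $\varepsilon|V|^2$. If $\chi$ is $o(1)$-quasirandom, then $R(<,\chi)$ is uniformly $(1/2,o(1))$-dense by the graph counting lemma. Our main result states that there are no other examples.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there are $\delta>0$ and $n_0$ such that the following holds. Let $H$ be a uniformly $(\frac12-\delta,\delta)$-dense $3$-graph on $n\ge n_0$ vertices with at most $\delta n^4$ tetrahedra. Then there are a linear order $<$ on $V(H)$ and an $\varepsilon$-quasirandom colouring $\chi$ such that $H$ and $R(<,\chi)$ differ in at most $\varepsilon n^3$ triples.
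\end{theorem}

The hypothesis mentions neither an order nor a colouring, and it bounds edge densities only from below. Still, it forces every vertex set of linear size to have density $1/2+o(1)$, and it determines the limiting density of every fixed $3$-graph in $H$.

Our second result is the corresponding statement for palettes. We allow the colours to form an arbitrary standard probability space; the definitions are in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:palette}
Every tetrahedron-free palette $P\subseteq C^3$ has density at most $1/2$. If equality holds, then there is a balanced map $\chi\colon C\to\{0,1\}$ such that, up to a null set,
\[
P=\{(a,b,c):\chi(a)\ne\chi(b)\}\qquad\text{or}\qquad P=\{(a,b,c):\chi(b)\ne\chi(c)\}\,.
\]
\end{theorem}

For finite palettes, the bound $1/2$ is the theorem of~\cite{KKL} and~\cite{B}. The first of these proofs uses computer searches and flag algebras. The second uses a sum-of-squares identity with matrices of order up to $360$, and Buci\'c asked for a simple proof that needs no computer. Section~\ref{sec:palette} contains such a proof, which also yields the case of equality. That section can be read independently of Section~\ref{sec:main}.

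Our method uses that every pair of vertices of the tetrahedron lies in exactly two edges, and it does not determine $\piu(K_5^{(3)})$. Nor does it settle the conjecture of Czygrinow and Nagle~\cite{CN} that R\"odl's construction is also optimal for the minimum codegree.

\subsection*{Our approach}
If we fix the colours of two opposite pairs of a tetrahedron, a palette turns into two digraphs that avoid a certain four-cycle. We encode one of them by a Hermitian operator, which turns the absence of this cycle into the vanishing of a trace. An argument in the spirit of Hoffman's ratio bound then limits a weighted average of the degrees in the other digraph. In an optimally weighted palette of density above $1/2$, this shows that the largest degree in the first coordinate is smaller than the largest degree in the third coordinate, and vice versa.

Hermitian adjacency matrices of this kind were considered by Mohar~\cite{M}. Optimal weights go back to Motzkin and Straus and are also used in~\cite{KKL}. The use of second moments for this problem appears in~\cite{B}, where Parseval's identity plays the role of~\eqref{eq:HS} below.

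To deduce Theorem~\ref{thm:main}, we show that every $3$-graph $F$ of positive density in $H$ has a vertex with a bipartite link. A variant of Lamaison's theorem for several vertex classes replaces each vertex of $F$ by a class that carries an extremal palette. The interaction between these classes defines a transitive tournament, and its source is the required vertex. The removal lemma then produces the order and the colouring.

\section{Preliminaries}\label{sec:prelim}

All probability spaces are standard Borel spaces, and all sets and functions on them are measurable. For a subset $S$ of a probability space, or of a product of such spaces, $|S|$ denotes its measure. A map to $\{0,1\}$ is \emph{balanced} if both preimages have measure $1/2$.

\begin{dfn}
A \emph{palette} on a probability space $C$ is a set $P\subseteq C^3$, and $|P|$ is its \emph{density}. It is \emph{tetrahedron-free} if the tuples $(a,b,c,d,e,f)\in C^6$ with
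\[
(a,b,d),\ (a,c,e),\ (b,c,f),\ (d,e,f)\in P
\]
form a null set.
\end{dfn}

Here $a,\dots,f$ are the colours of the pairs $12,13,14,23,24,34$. For a finite set $C$ with the uniform measure, this is the usual notion. The \emph{reverse} $\{(c,b,a):(a,b,c)\in P\}$ of a tetrahedron-free palette is again tetrahedron-free.

For $3$-graphs $F$ and $H$, let $t(F,H)$ be the probability that a random map $V(F)\to V(H)$ sends edges to edges. We use the hypergraph limits of Elek and Szegedy~\cite{ESz}.

\begin{theorem}\label{thm:limit}
Let $(H_n)$ be a sequence of $3$-graphs with $v(H_n)\to\infty$, and take limits along a fixed non-principal ultrafilter. There is a function $W(x_1,x_2,x_3,x_{12},x_{13},x_{23})$ from $[0,1]^6$ to $[0,1]$, invariant under permutations of $\{1,2,3\}$, with the following properties.
\begin{enumerate}
\item For every $F$ we have $\lim t(F,H_n)=\int\prod_{ijk\in E(F)}W(x_i,x_j,x_k,x_{ij},x_{ik},x_{jk})$.
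\item For every $U\subseteq[0,1]$ there are sets $U_n\subseteq V(H_n)$ with $\lim |U_n|/v(H_n)=|U|$ and $\lim 6e(H_n[U_n])/v(H_n)^3=\int_{U^3\times[0,1]^3}W$.
\end{enumerate}
\end{theorem}

The second property is a consequence of the construction in~\cite{ESz}. There, $x_i$ is the image of the $i$-th vertex under a measure-preserving map on the ultraproduct of the sets $V(H_n)$. Up to a null set, the preimage of $U$ under this map is an ultraproduct of sets $U_n$.

A \emph{kernel} is a function $A\colon[0,1]^3\to[0,1]$. The \emph{cut norm} of a bounded function $D$ on $[0,1]^3$ is the supremum of $|\int D(a,b,c)f(a)g(b)h(c)|$ over all $f,g,h\colon[0,1]\to[0,1]$. Iterating the weak regularity lemma of Frieze and Kannan~\cite{FK} gives the following.

\begin{theorem}\label{thm:FK}
There are integers $t_1,t_2,\dots$ such that every kernel $A$ admits successively finer partitions $\mathcal Q_1,\mathcal Q_2,\dots$ of $[0,1]$ with the following property. The partition $\mathcal Q_\ell$ has at most $t_\ell$ parts, and the average $A^{(\ell)}$ of $A$ over the boxes of $\mathcal Q_\ell^3$ differs from $A$ by at most $1/\ell$ in the cut norm.
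\end{theorem}

Finally, we need the removal lemma for infinite families, due to Avart, R\"odl, and Schacht~\cite{ARS}; see also~\cite{RS}.

\begin{theorem}\label{thm:removal}
Let $\mathcal F$ be a possibly infinite family of $3$-graphs. If $v(H_n)\to\infty$ and $t(F,H_n)\to0$ for every $F\in\mathcal F$, then $H_n$ can be made $\mathcal F$-free by deleting $o(v(H_n)^3)$ edges.
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In this section we assume Theorem~\ref{thm:palette}. Suppose that Theorem~\ref{thm:main} fails for some $\varepsilon>0$. For every $n$, let $H_n$ be a counterexample with $\delta=1/n$ and with $v_n\ge n$ vertices. Let $\mathcal F$ be the family of all $3$-graphs with a non-empty vertex set in which no vertex has a bipartite link. We will prove that
\begin{equation}\label{eq:goal}
t(F,H_n)\to0\qquad\text{for every }F\in\mathcal F\,.
\end{equation}

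We first explain why this suffices. By Theorem~\ref{thm:removal}, deleting $o(v_n^3)$ edges makes $H_n$ $\mathcal F$-free. In the resulting $3$-graph, choose a vertex with a bipartite link and put it first. Colour the pairs containing it according to the bipartition, remove it, and repeat. This yields an order $<$ and a colouring $\chi$ such that all but $o(v_n^3)$ edges of $H_n$ belong to $R=R(<,\chi)$.

For $u\in U\subseteq V(H_n)$, let $m_u$ be the number of vertices of $U$ after $u$, and let $s_u$ be the sum of $(-1)^{\chi(uv)}$ over these vertices $v$. Uniformly in $U$, we have
\[
\frac{|U|^3}{12}-o(v_n^3)\le e(R[U])=\frac14\sum_{u\in U}(m_u^2-s_u^2)\le\frac{|U|^3}{12}-\frac14\sum_{u\in U}s_u^2\,.
\]
In particular $e(R)\le v_n^3/12\le e(H_n)+o(v_n^3)$, so $H_n$ and $R$ differ in $o(v_n^3)$ triples. Moreover, the Cauchy--Schwarz inequality gives $\sum_{u\in U}s_u=o(v_n^2)$, so $\chi$ is $o(1)$-quasirandom. For large $n$ this contradicts the choice of $H_n$.

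Suppose now that~\eqref{eq:goal} fails for some $F\in\mathcal F$ with vertex set $[s]$. Pass to a subsequence on which $t(F,H_n)\ge2\gamma>0$, and let $W$ be given by Theorem~\ref{thm:limit}. Let $w(x_1,x_2,x_3)$ be the integral of $W$ over its last three variables. Uniform density implies
\begin{equation}\label{eq:local}
\int_{U^3}w\ge\tfrac12|U|^3\qquad\text{for every }U\subseteq[0,1]\,.
\end{equation}

We order the \emph{indices} in $[s]\times\mathbb N$ lexicographically and call the first coordinate of an index its \emph{class}. Given $M$ and points $x_i\in[0,1]$ for $i\in[s]\times[M]$, define kernels $A_{ijk}=W(x_i,x_j,x_k,\cdot,\cdot,\cdot)$ for $i<j<k$. They form a weighted version of a reduced hypergraph in the sense of~\cite{R}. For a $3$-graph $J$ on these indices, let
\[
t_A(J)=\EE\prod_{ijk\in E(J)}A_{ijk}(\xi_{ij},\xi_{ik},\xi_{jk})\,,
\]
where the $\xi_{ij}$ are independent and uniform in $[0,1]$. For every $M$ we can choose the points such that the following hold.
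\begin{enumerate}
\item[(a)] $t_A(K)=0$ for every tetrahedron $K$ on the indices.
\item[(b)] $t_A(F')\ge\gamma$ for every copy $F'$ of $F$ in which each $u\in[s]$ is placed in class $u$.
\item[(c)] $6\sum_{ijk\in S^{(3)}}\int A_{ijk}\ge\frac12|S|^3-3|S|^2$ for every set $S$ of indices.
\end{enumerate}
Indeed, (a) holds for almost every choice because $t(K_4^{(3)},H_n)\to0$. So does (c): apply~\eqref{eq:local} to a union of short intervals of equal length centred at the points $x_i$ with $i\in S$, and use the Lebesgue differentiation theorem. Finally, let $\Gamma\subseteq[0,1]^s$ be the set of values of the vertex variables for which the conditional density of $F$ is at least $\gamma$. Then $|\Gamma|\ge\gamma$, and by H\"older's inequality (b) holds for a set of choices of measure at least $|\Gamma|^{M^s}>0$.

Our next step is to let $M$ tend to infinity in such a way that the kernels come to depend on the classes only. A \emph{system} $P$ consists of probability spaces $C_{uv}$ and sets $P_{uvw}\subseteq C_{uv}\times C_{uw}\times C_{vw}$ for $1\le u\le v\le w\le s$. Given a finite $3$-graph $J$ on indices, colour every pair of its vertices independently, using the space $C_{uv}$ for a pair with classes $u\le v$. Let $t_P(J)$ be the probability that, for every edge $i<j<k$ of $J$ with classes $u\le v\le w$, the colours of $ij$, $ik$, and $jk$ form an element of $P_{uvw}$. We write $p_{uvw}=|P_{uvw}|$, regardless of the order of the subscripts.

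\begin{lemma}\label{lem:system}
There is a system $P$ with the following properties.
\begin{enumerate}
\item[(A)] $t_P(K)=0$ for every tetrahedron $K$ on indices.
\item[(B)] $t_P(F)>0$ when each $u\in[s]$ is placed in class $u$.
\item[(C)] $\sum_{u,v,w\in[s]}\theta_u\theta_v\theta_wp_{uvw}\ge\frac12$ for every probability vector $(\theta_u)_{u\in[s]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X=\prod_\ell[t_\ell]$. Apply Theorem~\ref{thm:FK} to each kernel $A_{ijk}$, and record the resulting partitions by a map $\lambda_{ijk}\colon[0,1]\to X$. Let $\nu_{ijk}$ be the distribution of this map. Let $\sigma_{ijk}\le\nu_{ijk}^3$ be the image in $X^3$ of the measure with density $A_{ijk}$. For a pair $ij$ and any third index $k$, call $\lambda_{ij}^k=\lambda_{ijk}(\xi_{ij})$ the \emph{label} of $ij$ at $k$. Labels of different pairs are independent.

The \emph{type} of a tuple of distinct indices consists of their classes and their relative order. We claim that there are sets $I_m\subseteq[s]\times[M_m]$, with $m$ indices in every class, on which the following measures converge weakly as $m\to\infty$: the measures $\nu_{ijk}$, the measures $\sigma_{ijk}$, and, for every $h$, the joint distributions of $(\lambda_{ij}^{k_1},\dots,\lambda_{ij}^{k_h})$. Moreover, the convergence is uniform in the indices, and the limits depend only on their type.

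To see this, consider for given $m$ the probabilities that involve at most $m$ labels and only their first $m$ digits. If $M_m$ is large, the product Ramsey theorem provides a set $I_m$ on which each of them depends only on the type, up to an error of $1/m$. The same can be done for the measures $\sigma_{ijk}$. Now pass to a diagonal subsequence and discard surplus indices.

Denote the limits of $\nu_{ijk}$ and $\sigma_{ijk}$ by $\nu_{uvw}$ and $\sigma_{uvw}$, where $u\le v\le w$ are the classes. Since $\sigma_{uvw}\le\nu_{uvw}^3$, the measure $\sigma_{uvw}$ has a density $B_{uvw}\colon X^3\to[0,1]$ with respect to $\nu_{uvw}^3$.

Fix classes $u\le v$ for a pair $i<j$, and call the finitely many possible types of $(i,j,k)$ \emph{regions}. The limiting distributions of the labels of $ij$ are consistent. They therefore define a joint distribution of infinite sequences of labels, one sequence for each region. This distribution is unchanged if any of the sequences is replaced by a subsequence. We apply Ryll-Nardzewski's form of de Finetti's theorem~\cite[Theorem~1.1]{Ka} to each sequence, conditionally on the others. It follows that, given the limiting empirical distributions $(\pi_r)_r$ of the sequences, all labels are independent, and those in region $r$ have distribution $\pi_r$. Let $C_{uv}$ be the space of the tuples $(\pi_r)_r$, equipped with their distribution.

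For $i<j<k$ with classes $u,v,w$ and colours $c_{ij},c_{ik},c_{jk}$, set
\[
\widetilde P_{uvw}(c_{ij},c_{ik},c_{jk})=\int B_{uvw}\,d(\pi\times\pi'\times\pi'')\,.
\]
Here $\pi$, $\pi'$, and $\pi''$ are the components of $c_{ij}$, $c_{ik}$, and $c_{jk}$ that belong to the regions of $k$, $j$, and $i$, respectively. For a fixed $3$-graph $J$ on indices, conditional independence gives
\begin{equation}\label{eq:labels}
\EE\prod_{ijk\in E(J)}\widetilde P(c_{ij},c_{ik},c_{jk})=\EE\prod_{ijk\in E(J)}B(\lambda_{ij}^k,\lambda_{ik}^j,\lambda_{jk}^i)\,,
\end{equation}
where the labels have their limiting distribution and the class subscripts are omitted.

We claim that $t_A(J')$ converges to~\eqref{eq:labels}, uniformly over the copies $J'$ of $J$ in $I_m$ that preserve order and classes. Replace the kernels in $t_A(J')$ by the kernels $A^{(\ell)}_{ijk}$, one edge at a time. Two triples share at most one pair. Hence, once the variables outside the current edge are fixed, the other factors form a product $f(\xi_{ij})g(\xi_{ik})h(\xi_{jk})$, and the total error is at most $e(J)/\ell$. For fixed $\ell$, the new expression is a finite sum over the first $\ell$ digits of the labels. Boxes of limiting measure zero contribute $o(1)$ to it. So as $m\to\infty$, it converges to the right side of~\eqref{eq:labels} with each $B$ replaced by its conditional expectation given these digits. As $\ell\to\infty$, the conditional expectations converge to $B$ in $L^1$. This proves the claim.

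Let $P_{uvw}=\{\widetilde P_{uvw}>0\}$. Then (a) and (b) imply (A) and (B). Since $p_{uvw}\ge\int\widetilde P_{uvw}$, we obtain (C) by applying (c) to a set with $\lfloor\theta_um\rfloor$ indices from class $u$ of $I_m$.
\end{proof}

From now on we write $C_{vu}=C_{uv}$. For $u\ne v$, we regard $P_{uuv}$ as a set of triples $(a,b,d)\in C_{uu}\times C_{uv}^2$. Here $a$ is the colour of the pair inside class $u$, while $b$ and $d$ are the colours joining its earlier and its later vertex to the vertex in class $v$. With this convention, the conditions (A)--(C) involve only the orders inside the classes, and we may reverse any of these orders.

By (A) and (C), each $P_{uuu}$ is a tetrahedron-free palette of density at least $1/2$. By Theorem~\ref{thm:palette}, after reversing some classes and changing null sets, we have
\begin{equation}\label{eq:inside}
P_{uuu}=\{(a,a',a''):\chi_u(a)\ne\chi_u(a')\}
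\end{equation}
for a balanced map $\chi_u\colon C_{uu}\to\{0,1\}$. This leaves two ways of attaching a further class.

\begin{lemma}\label{lem:two}
For all $u\ne v$ we have $p_{uuv}=1/2$. Moreover, there is a map $\chi_{uv}\colon C_{uv}\to\{0,1\}$ such that, up to a null set, one of the following holds.
\begin{enumerate}
\item[(i)] $P_{uuv}=\{(a,b,d):\chi_u(a)\ne\chi_{uv}(b)\}$.
\item[(ii)] $P_{uuv}=\{(a,b,d):\chi_{uv}(b)\ne\chi_{uv}(d)\}$, and $\chi_{uv}$ is balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p_{uuu}=1/2$, applying (C) with $\theta_u=1-\theta_v$ and $\theta_v\to0$ gives $p_{uuv}\ge1/2$.

For $j\in\{0,1\}$, let $N^j$ be the set of all $(b,d)\in C_{uv}^2$ such that $(a,b,d)\in P_{uuv}$ for a set of $a\in\chi_u^{-1}(j)$ of positive measure. Put $N=N^0\cup N^1$, and write $N^j(b)$ and $N(b)$ for the out-neighbourhoods of $b$. Up to a null set,
\begin{equation}\label{eq:incl}
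P_{uuv}\subseteq\{(a,b,d):(b,d)\in N^{\chi_u(a)}\}\,.
\end{equation}
So the function $g(b)=\frac12(|N^0(b)|+|N^1(b)|)$ satisfies $\int g\ge1/2$. Apply (A) to a tetrahedron with three vertices in class $u$ and one in class $v$. By~\eqref{eq:inside}, almost every $b$ has the following property for both values of $j$:
\begin{equation}\label{eq:star}
N(d)\cap N^{1-j}(b)\text{ is null for almost every }d\in N^j(b)\,.
\end{equation}

For such a $b$, let $y=|N^0(b)\cap N^1(b)|$ and $z=1-|N(b)|$. Then $y+z\le1$ and $g(b)=\frac12(1+y-z)$. By~\eqref{eq:star}, almost every $d\in N^0(b)\cap N^1(b)$ satisfies $g(d)\le|N(d)|\le z$. Writing $g_*=\esssup g$, we obtain
\[
\frac12\le\int g\le yz+(1-y)g(b)+\big(g_*-g(b)\big)=\frac12+\frac{3yz-y^2-z}{2}+\big(g_*-g(b)\big)\,.
\]
Since $z\ge z(y+z)$, we have $3yz-y^2-z\le-(y-z)^2$. Hence $2(g(b)-\frac12)^2\le g_*-g(b)$, and letting $g(b)\to g_*$ shows that $g_*=1/2$. Thus $g=1/2$ almost everywhere, $p_{uuv}=1/2$, and~\eqref{eq:incl} is an equality up to a null set. Also, $y=z$ for almost every $b$.

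Suppose that $y>0$ for a set of $b$ of positive measure, and take a typical such $b$. Then $1/2=g(d)\le z$ for some $d$, so $y=z=1/2$. Thus, up to null sets, $N^0(b)$ and $N^1(b)$ are the same set $S$ of measure $1/2$. By~\eqref{eq:star}, almost every $d\in S$ has $N^0(d)=N^1(d)=C_{uv}\setminus S$. Applying~\eqref{eq:star} to a typical such $d$ in place of $b$, we see that almost every $d'\notin S$ has $N^0(d')=N^1(d')=S$. This is (ii).

Otherwise $y=z=0$ for almost every $b$, so $N$ has full measure. Then~\eqref{eq:star} forces one of the sets $N^j(b)$ to be null, and the other one has full measure. Letting $\chi_{uv}(b)$ be the index of the null set gives (i).
\end{proof}

We write $u\to v$ if $P_{uuv}$ is as in (i).

\begin{lemma}\label{lem:tournament}
The relation $\to$ is a transitive tournament on $[s]$.
\end{lemma}

\begin{proof}
Consider a tetrahedron with two vertices in class $u$ and two in class $v$. Suppose that $u\to v$ and $v\to u$. Colour the four crossing pairs from a set of positive measure on which $\chi_{uv}$ and $\chi_{vu}$ are both constant. Then half of the colours for each of the other two pairs complete a tetrahedron, contrary to (A).

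Suppose next that neither relation holds. Then $\chi_{uv}$ and $\chi_{vu}$ are balanced, so there are two sets of positive measure on which $(\chi_{uv},\chi_{vu})$ takes the values $(0,j)$ and $(1,1-j)$ for some $j$. The crossing pairs form two perfect matchings. Colouring one matching from each of these sets again contradicts (A). Hence $\to$ is a tournament.

Now let $u\to v\to w$, and write the elements of $P_{uvw}$ as $(c_{uv},c_{uw},c_{vw})$. We claim that, almost everywhere on $P_{uvw}$, the value $\chi_{vu}(c_{uv})$ is a function of $c_{uw}$. If not, there is a set of positive measure of tuples $(c,b,f,b',f')$ with $(b,c,f),(b',c,f')\in P_{uvw}$ and $\chi_{vu}(b)\ne\chi_{vu}(b')$. Every $a\in C_{vv}$ with $\chi_v(a)\ne\chi_{vw}(f)$ then satisfies $(a,b,b')\in P_{vvu}$ and $(a,f,f')\in P_{vvw}$. This contradicts (A) for a tetrahedron with classes $u,v,v,w$.

If also $w\to u$, then the same claim for $v\to w\to u$ shows that $\chi_{wv}(c_{vw})$ is a function of $c_{uv}$ on $P_{uvw}$. As $\chi_{vu}$ and $\chi_{wv}$ are balanced, we get $p_{uvw}\le1/4$. All other densities among the classes $u,v,w$ equal $1/2$, so (C) fails for $\theta_u=\theta_v=\theta_w=1/3$. Hence there is no cyclic triangle.
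\end{proof}

Let $u$ be the source of this tournament, and let $v$ and $w$ be two other classes. We claim that
\begin{equation}\label{eq:source}
\chi_{uv}(c_{uv})\ne\chi_{uw}(c_{uw})\qquad\text{almost everywhere on }P_{uvw}\,.
\end{equation}
Otherwise, for some $j$, there is a set of positive measure of triples $(b,c,f)\in P_{uvw}$ with $\chi_{uv}(b)=\chi_{uw}(c)=j$. By the Cauchy--Schwarz inequality, the tuples $(b,c,b',c',f)$ for which both $(b,c,f)$ and $(b',c',f)$ lie in this set have positive measure. Every $a\in C_{uu}$ with $\chi_u(a)\ne j$ satisfies $(a,b,b')\in P_{uuv}$ and $(a,c,c')\in P_{uuw}$. This contradicts (A) for a tetrahedron with classes $u,u,v,w$.

By (B) and~\eqref{eq:source}, there are colours $c_{uv}$ such that $\chi_{uv}(c_{uv})\ne\chi_{uw}(c_{uw})$ for every edge $uvw$ of $F$ that contains $u$. So $v\mapsto\chi_{uv}(c_{uv})$ is a proper $2$-colouring of the link of $u$, contrary to $F\in\mathcal F$. This proves~\eqref{eq:goal} and hence Theorem~\ref{thm:main}.\qed

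\section{Proof of Theorem~\ref{thm:palette}}\label{sec:palette}

A \emph{digraph} on $C$ is a set $N\subseteq C^2$, which we identify with its indicator function. The \emph{degree} of $b\in C$ is $\deg_N(b)=\int\big(N(b,c)+N(c,b)\big)\,dc$. Two digraphs $N$ and $Q$ are \emph{compatible} if the tuples $(b,c,d,e)$ with $(b,d),(c,e)\in N$ and $(b,c),(d,e)\in Q$ form a null set.

We identify bounded functions on $C^2$ with integral operators on the complex space $L^2(C)$. Inner products are conjugate-linear in the first argument, and $\|\cdot\|$ is the $L^2$-norm on $C$ or on $C^2$. With a digraph $N$ of measure $\rho$ we associate the Hermitian operator
\[
T(b,d)=\frac{1+\ii}{2}N(b,d)+\frac{1-\ii}{2}N(d,b)\,.
\]
We have $\re(T\one)=\frac12\deg_N$ and $\langle\one,T\one\rangle=\rho$. Moreover,
\begin{equation}\label{eq:real}
\re\big(T(b,d)T(e,c)\big)=\tfrac12\big(N(b,d)N(c,e)+N(d,b)N(e,c)\big)\,.
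\end{equation}
Taking $(c,e)=(b,d)$ shows that $\|T\|^2=\rho$, and this is the sum of the squared eigenvalues of $T$. Let $\alpha,\beta\ge0$ be minimal such that the spectrum of $T$ lies in $[-\beta,\alpha]$. Then
\begin{equation}\label{eq:HS}
\alpha\ge\rho\qquad\text{and}\qquad\alpha^2+\beta^2\le\rho\,.
\end{equation}
Define
\[
\tau=\alpha-\beta\,,\qquad x=\tfrac12(\deg_N-\tau)\,,\qquad\Phi=\langle\one,(\alpha-T)(\beta+T)\one\rangle\,.
\]
The function $x$ is the real part of $(T-\tau/2)\one$, and $T-\tau/2$ has operator norm at most $(\alpha+\beta)/2$. Therefore
\begin{equation}\label{eq:x}
4\|x\|^2\le(\alpha+\beta)^2\le2\rho-\tau^2\,.
\end{equation}

The following lemma is the key step. Its last two terms are needed only for the case of equality in Theorem~\ref{thm:palette}.

\begin{lemma}\label{lem:spectral}
If $N$ and $Q$ are compatible, then
\[
4\int x^2(1-\deg_Q)\ge2\rho^2-\alpha^2-\beta^2+\Phi^2+2\int_{C^2\setminus Q}\big(x(b)-x(c)\big)^2\,.
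\]
\end{lemma}

\begin{proof}
Let $(\varphi_j)$ be an orthonormal basis of eigenvectors of $T$, with eigenvalues $\lambda_j$. Write $\one=\sum z_j\varphi_j$, so that $\sum|z_j|^2=1$ and $\sum|z_j|^2\lambda_j=\rho$. Let $Y$ be a bounded real function supported on $Q$, and put $Y_{jk}=\langle\varphi_j,Y\varphi_k\rangle$. Then
\begin{equation}\label{eq:trace}
\sum_{j,k}\lambda_j\lambda_k|Y_{jk}|^2=\tr(TYTY^*)=\int T(b,d)Y(d,e)T(e,c)Y(b,c)=0\,.
\end{equation}
Indeed, the left side is real, and by~\eqref{eq:real} and compatibility, the real part of the integrand vanishes almost everywhere.

We choose $Y(b,c)=Q(b,c)\big(x(b)+x(c)\big)$. By the definition of $x$,
\begin{align*}
\|Y\|^2=\int Y(b,c)\big(x(b)+x(c)\big)&=\re\,\langle\one,(TY+YT-\tau Y)\one\rangle\\
&=\re\sum_{j,k}(\lambda_j+\lambda_k-\tau)\,\overline{z_j}z_kY_{jk}\,.
\end{align*}
Since $\alpha\beta\le1/2$, we can take a number $D$ with $\alpha\beta<D\le1$. Then $0<D+\lambda_j\lambda_k\le2$ for all $j$ and $k$. By~\eqref{eq:trace} we have $\sum(D+\lambda_j\lambda_k)|Y_{jk}|^2=D\|Y\|^2$, so the Cauchy--Schwarz inequality gives
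\begin{equation}\label{eq:CS}
\|Y\|^2\le\sum_{j,k}|z_j|^2|z_k|^2\,\frac{D(\lambda_j+\lambda_k-\tau)^2}{D+\lambda_j\lambda_k}\,.
\end{equation}
The polynomial $q(\lambda)=D+\tau\lambda-\lambda^2$ exceeds $(\alpha-\lambda)(\beta+\lambda)$, so it is positive on the spectrum. Expanding both sides verifies the identity
\[
D(\lambda+\lambda'-\tau)^2=(D+\lambda\lambda')\big(D+(\lambda-\tau)(\lambda'-\tau)\big)-q(\lambda)q(\lambda')\,.
\]
Hence the fraction in~\eqref{eq:CS} is at most $D+(\lambda_j-\tau)(\lambda_k-\tau)-\frac12q(\lambda_j)q(\lambda_k)$. Summing over $j$ and $k$ and letting $D\to\alpha\beta$, we obtain
\begin{equation}\label{eq:upper}
\|Y\|^2\le\alpha\beta+(\rho-\tau)^2-\tfrac12\Phi^2\,.
\end{equation}

On the other hand, we can compute $\|Y\|^2$ from the complement of $Q$. Denote the last integral in the statement of the lemma by $\Delta$. Since $\int x=\rho-\tau/2$, we have
\begin{align*}
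\int_{C^2}\big(x(b)+x(c)\big)^2&=2\int x^2+\tfrac12(2\rho-\tau)^2\,,\\
\int_{C^2\setminus Q}\big(x(b)+x(c)\big)^2&=2\int x^2(2-\deg_Q)-\Delta\,.
\end{align*}
Subtracting gives $\|Y\|^2=\frac12(2\rho-\tau)^2-2\int x^2(1-\deg_Q)+\Delta$. The lemma now follows from~\eqref{eq:upper}, because
\[
(2\rho-\tau)^2-2(\rho-\tau)^2-2\alpha\beta=2\rho^2-\alpha^2-\beta^2\,.\qedhere
\]
\end{proof}

Let $P$ be a tetrahedron-free palette. For $v\in C$, let $p_1(v)$, $p_2(v)$, and $p_3(v)$ be the measures of the slices of $P$ in which the first, second, or third coordinate equals $v$. Let $G(b,c)$ be the measure of $\{f:(b,c,f)\in P\}$. For almost all $a$ and $f$, the digraphs
\[
N_a=\{(b,d):(a,b,d)\in P\}\qquad\text{and}\qquad Q_f=\{(b,c):(b,c,f)\in P\}
\]
are compatible. The average of $\deg_{Q_f}$ over $f$ is $p_1+p_2$. We apply Lemma~\ref{lem:spectral} with $N=N_a$, for which $\rho=p_1(a)$, and average over $f$. For almost every $a$ this gives
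\begin{equation}\label{eq:master}
4\int x^2(1-p_1-p_2)\ge2\rho^2-\alpha^2-\beta^2+\Phi^2+2\int\big(1-G(b,c)\big)\big(x(b)-x(c)\big)^2\,.
\end{equation}
By~\eqref{eq:HS}, the right side is at least $2\rho(\rho-\frac12)$.

\begin{proof}[Proof of the upper bound]
First let $C$ be finite, and suppose that $|P|>1/2$. Discard the colours of measure zero. Then replace the measure by one that maximises $|P|$, and again discard the colours of measure zero. The palette remains tetrahedron-free, and by the method of Lagrange multipliers, $p_1+p_2+p_3=3|P|$ on $C$.

After reversing $P$ if necessary, we have $\max p_1\ge\max p_3$. Choose $a$ such that $\rho=p_1(a)$ is maximal. Then $\rho>1/2$, and at every colour
\[
1-p_1-p_2=1-3|P|+p_3<\rho-\tfrac12\,.
\]
By~\eqref{eq:x}, the left side of~\eqref{eq:master} is smaller than $2\rho(\rho-\frac12)$, a contradiction.

For general $C$, take successively finer finite partitions that generate the $\sigma$-algebra. For each of them, consider the boxes of positive measure in which $P$ has relative measure greater than $3/4$. By the union bound, they form a finite tetrahedron-free palette. By the martingale convergence theorem, the densities of these palettes tend to $|P|$. Hence $|P|\le1/2$.
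\end{proof}

Together with Lamaison's theorem~\cite{L} and R\"odl's construction, the finite case already shows that $\piu(K_4^{(3)})=1/2$.

\begin{proof}[Proof of the equality case]
Let $|P|=1/2$. Multiplying the measure by $1+\theta h$, where $h$ is bounded with mean zero and $|\theta|$ is small, keeps $P$ tetrahedron-free. By the upper bound, this cannot increase the density. Differentiating at $\theta=0$ shows that $p_1+p_2+p_3=3/2$ almost everywhere.

We first prove that
\begin{equation}\label{eq:regular}
p_1=p_2=p_3=\tfrac12\qquad\text{almost everywhere.}
\end{equation}
For this we may assume that $L=\esssup p_1\ge\esssup p_3$. Then $1-p_1-p_2\le L-\frac12$ almost everywhere. Suppose that $L>1/2$, and consider a typical $a$ with $\rho=p_1(a)>1/2$. By~\eqref{eq:HS} we have $\beta^2\le\rho-\rho^2\le1/4$, so $\tau\ge\rho-\frac12$. Now~\eqref{eq:x} and~\eqref{eq:master} yield
\[
\Big(2\rho-\big(\rho-\tfrac12\big)^2\Big)\big(L-\tfrac12\big)\ge2\rho\big(\rho-\tfrac12\big)\,,
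\]
which is false when $\rho$ is close to $L$. Thus $L\le1/2$. Since $p_1$ and $p_3$ have mean $1/2$, this proves~\eqref{eq:regular}.

The left side of~\eqref{eq:master} is therefore zero. So for almost every $a$ we have
\begin{equation}\label{eq:tight}
\alpha^2+\beta^2=\rho=\tfrac12\,,\qquad\Phi=0\,,\qquad G(b,c)=1\text{ for almost all $(b,c)$ with }x(b)\ne x(c)\,.
\end{equation}

Suppose that $x$ is not almost everywhere constant for one such $a$. Then a suitable set $S=\{x>\theta\}$ satisfies $0<|S|<1$, and $G=1$ almost everywhere between $S$ and its complement, in both directions. As $\int G(b,c)\,dc=p_1(b)=1/2$, both sets have measure $1/2$. Hence $P$ contains almost every triple whose first two entries are separated by $S$. These triples have measure $1/2$, so $P$ is the first palette in the theorem. If the same happens for the reverse of $P$, then $P$ is the second palette in the theorem.

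It remains to exclude the case in which $\deg_{N_a}=\deg_{Q_f}=1$ almost everywhere for almost all $a$ and $f$. Consider the operator $T$ of a typical digraph $N_a$. By~\eqref{eq:tight}, its non-zero eigenvalues, counted with multiplicity, are $\alpha$ and, if $\beta>0$, also $-\beta$. If $\beta>0$, then $\Phi=0$ means that $\one$ is orthogonal to the kernel of $T$. So in either case, the range of $T$ lies in the span of $\one$ and some unit vector $\varphi\perp\one$. After multiplying $\varphi$ by a scalar of modulus one, we can write
\[
T(b,c)=\tfrac12+\ii\theta\big(\varphi(b)-\overline{\varphi(c)}\big)+\nu\varphi(b)\overline{\varphi(c)}
\]
with $\theta\ge0$ and $\nu\in\mathbb R$. Then $T\one=\frac12+\ii\theta\varphi$.

Assume that $\theta>0$. Since $\re(T\one)=1/2$, the function $\varphi$ is real. It has mean zero, so it takes both signs. By the definition of $T$, all values of $T-\frac12$ belong to $\{\pm\frac12,\pm\frac{\ii}{2}\}$. For pairs with $\varphi(b)\varphi(c)<0$, the imaginary part of $T-\frac12$ is non-zero, so its real part vanishes and $\nu=0$. But then $|\varphi(b)-\varphi(c)|=1/(2\theta)$ for almost all $(b,c)$, which is impossible.

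Thus $\theta=0$ and $T\one=\frac12\one$. Taking real and imaginary parts, we see that almost all in-neighbourhoods and out-neighbourhoods of $N_a$ have measure $1/2$. Applied to the reverse of $P$, this argument gives the same conclusion for a typical digraph $Q=Q_f$. In other words, $Q\one=Q^*\one=\frac12\one$. Consequently
\[
\tr(TQTQ^*)=\tfrac1{16}+\nu^2|\langle\varphi,Q\varphi\rangle|^2>0\,,
\]
which contradicts~\eqref{eq:trace} with $Y=Q$.
\end{proof}

\end{document}
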